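\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Weyl sums along level sets]{Two-parametric Weyl sums along level sets via a fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of C.~Chen and I.~E.~Shparlinski on Weyl
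sums with phase $xn+y\omega(n)$, where $\omega\in\Z[T]$, along almost all level
sets of a H\"older function of $(x,y)$. The only estimate for exponential sums
that we quote is the standard pointwise inequality of Weyl and Vinogradov. An
elementary fourth moment replaces the high mean values of the original proof,
and a subdivision into blocks replaces both completion and partial summation.
The resulting exponent is better in every case but one, where it is the same.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Write $\e(t)=\exp(2\pi i t)$ and $\T_2=[0,1)^2$. To a polynomial
$\omega\in\Z[T]$ of degree $k\ge2$ and a point $\vu=(x,y)\in\T_2$ we attach the
Weyl sums
$$
S_\omega(\vu;N)=\sum_{n=1}^N\e(xn+y\omega(n)).
$$
These sums can be of order $N$ at rational points. One can nevertheless ask for
a power saving that holds at \emph{every} point of \emph{almost every} curve in
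a given family. For straight lines, this question arose in work of
Erdo\u{g}an and Shakan~\cite{ErdSha} on dispersive equations. Wooley~\cite{Wool-P}
and Chen and Shparlinski~\cite{ChSh-N} have studied related bounds, which are
uniform in some coefficients and hold for almost all values of the others.

\subsection{Previous results}
Throughout, we put
\begin{equation}\label{eq:K}
K=\min\{2^{k-1},\,k(k-1)\}.
\end{equation}
On almost all lines of a given rational slope, the argument of~\cite{ErdSha}
bounds the sums by $N^{1-1/(2K+1)+o(1)}$. Its input is the pointwise inequality
stated as Lemma~\ref{lem:Weyl} below. For $\omega(T)=T^2$ or $T^3$ and slope
$1$, the exact exponent is $3/4$, see~\cite{BPPSV}. Lower bounds for general
polynomials are given in~\cite{BrSh}. Chen and Shparlinski~\cite{ChSh} improved
the upper bound for large $k$ and extended it to level sets of H\"older
functions. Their theorem, recalled in Section~\ref{sec:setup}, is our subject.

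Later work has obtained finer information on large Weyl sums, including
Hausdorff dimensions~\cite{BCS} and maximal estimates~\cite{CMYZ}. In the cases
to which they apply, these methods can give better exponents than ours. However,
they need an approximation to the sums on the major arcs, together with bounds
for complete sums and oscillatory integrals. None of these is needed here.

\subsection{Set-up}\label{sec:setup}
For $0<\rho\le1$, we call $f:\T_2\to\R$ a \emph{$\rho$-H\"older function} if
$$
|f(\vu)-f(\vv)|\le C(f)\,|\vu-\vv|^\rho,\qquad \vu,\vv\in\T_2,
$$
for some constant $C(f)$. The distance is Euclidean, so functions that are
H\"older for the metric of the torus are included. Let $\Omega_{k,\rho}$ be the
infimum of the numbers $\vartheta$ with the following property: for each
$\omega\in\Z[T]$ of degree $k$, each $\rho$-H\"older function $f$ and almost all
$z\in\R$,
$$
\sup_{\vu\in f^{-1}(z)}|S_\omega(\vu;N)|\le N^{\vartheta+o(1)},\qquad N\to\infty.
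$$
A supremum over the empty set is taken to be zero.

The main result of~\cite{ChSh}, Theorem~1.1 there, is the bound
\begin{equation}\label{eq:CS}
\Omega_{k,\rho}\le1-\frac{\rho}{2s_0(k)+2-\rho}.
\end{equation}
Here $s_0(2),\ldots,s_0(10)$ are $3,5,8,12,18,24,31,40,49$. For $k\ge11$,
$$
s_0(k)=k(k-1)/2+r-\eta(k),\qquad r=\lfloor\sqrt{2k+2}\rfloor,
$$
where $\eta(k)=0$ if $2k+2\ge r^2+r$ and $\eta(k)=1$ otherwise.

The proof in~\cite{ChSh} starts from an essentially sharp bound for the
$2s_0(k)$-th moment of $S_\omega$ over $\T_2$. This comes from Hua's method for
$k=2,3$. For $k\ge4$ it comes from~\cite[Corollary~14.8]{Wool-N} and the
accompanying table, which build on the Vinogradov mean value theorem. The moment
bound is transferred to weighted sums, and is then combined with a completion
lemma and a continuity lemma.

\subsection{New results}
We prove the following estimate without any of these ingredients, relying on
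Lemma~\ref{lem:Weyl} instead.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\rho\le1$, and let $K$ be given by~\eqref{eq:K}. Then
$$
\Omega_{k,\rho}\le1-\frac{\rho}{K+5}.
$$
\end{theorem}

\begin{cor}\label{cor:CS}
The bound~\eqref{eq:CS} holds for all $k\ge2$ and $0<\rho\le1$. The inequality
is strict whenever $(k,\rho)\ne(2,1)$.
\end{cor}

The idea is as follows. Weyl's inequality confines the large values of
$S_\omega$ to major arcs in $y$, with denominators up to some $Q$. These arcs
have measure about $Q^2N^{-k}$, but a fourth moment over them costs only one
factor of $Q$. This is why we obtain $K$ where~\cite{ErdSha} has $2K$. To pass
from the moment to a covering by rectangles, we cut the sum into short blocks.
The sum of the absolute values of the blocks controls all partial sums, and it
is nearly constant on each rectangle.

The individual devices are not new. The fourth moment bound is a simple instance
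of the idea behind Br\"udern's pruning lemma~\cite[Lemma~2]{Brud}, and subdivision
into short intervals is classical. The scheme of counting rectangles and applying
the Borel--Cantelli lemma is that of~\cite{Wool-P,ChSh-N,ChSh}. Our contribution
is to show that this combination suffices for~\eqref{eq:CS}.

\section{Preparations}

\subsection{Notation and conventions}
We fix $\omega\in\Z[T]$ of degree $k\ge2$ and denote its leading coefficient by
$c$. Constants implied by $O$, $\ll$ and $\gg$ may depend on $\omega$, $f$ and the
parameters $\delta$, $\eps$. An inequality $U\le VN^{o(1)}$ means that
$U\ll VN^{\eps}$ for each fixed $\eps>0$. We write $\|t\|$ for the distance from
$t$ to the nearest integer. For a finite set $\cI\subseteq\Z$ and $\vu=(x,y)$,
we put
$$
S_\cI(\vu)=\sum_{n\in\cI}\e(xn+y\omega(n)).
$$

\subsection{Weyl's inequality}
Apart from Dirichlet's approximation theorem, the divisor bound and the
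Borel--Cantelli lemma, the following is the only result that we quote.

\begin{lemma}\label{lem:Weyl}
Let $P(T)=\gamma_kT^k+\ldots+\gamma_0\in\R[T]$. Suppose that
$|\gamma_k-a/q|\le q^{-2}$ for coprime integers $a$ and $q\ge1$. Then for every
$\eps>0$,
$$
\sum_{n=1}^M\e(P(n))\ll M^{1+\eps}\left(\frac1q+\frac1M+\frac q{M^k}\right)^{1/K},
$$
where the implied constant depends only on $k$ and $\eps$.
\end{lemma}

With $2^{k-1}$ in place of $K$, this is Weyl's classical
inequality~\cite[Lemma~2.4]{Vau}. With $k(k-1)$ in place of $K$ and $k\ge3$, it is
the standard consequence~\cite[Theorem~5]{Bourg} of the Vinogradov mean value
theorem~\cite{BDG,Wool-N}.

\subsection{A mean value on the major arcs}
For $Q\ge1$ and $\Delta>0$, define
$$
\fM(Q,\Delta)=\bigcup_{1\le q\le Q}\fM_q,\qquad
\fM_q=\{y\in[0,1):~\|qy\|\le\Delta\}.
$$

\begin{lemma}\label{lem:fourth}
Let $1\le Q\le H\le N$, and let $\cI\subseteq[1,N]$ consist of at most $H$
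consecutive integers. Then
$$
\int_{\fM(Q,\Delta)}\int_0^1|S_\cI(x,y)|^4\,dx\,dy\le\Delta H^3N^{o(1)}.
$$
\end{lemma}

\begin{proof}
By orthogonality, $\int_0^1|S_\cI(x,y)|^4\,dx=\sum_{n,g,h}\e(my)$. The sum is over
the at most $H^3$ triples with $n,\,n+g,\,n+h,\,n+g+h\in\cI$, and
$$
m=\omega(n+g+h)-\omega(n+g)-\omega(n+h)+\omega(n).
$$
The set $\fM_q$ has measure at most $2\Delta$ and is invariant modulo $1$ under
translation by $1/q$. So $\int_{\fM_q}\e(my)\,dy$ vanishes unless $q\mid m$, and
is always at most $2\Delta$ in absolute value. Bounding the integral of
$|S_\cI|^4$ over the union by the sum of its integrals over the sets $\fM_q$, we
obtain
$$
\int_{\fM(Q,\Delta)}\int_0^1|S_\cI(x,y)|^4\,dx\,dy
\le2\Delta\sum_{n,g,h}\#\{1\le q\le Q:~q\mid m\}.
$$
Since $m\ll N^k$, the divisor bound shows that the triples with $m\ne0$
contribute at most $H^3N^{o(1)}$ to the last sum.

Only $O(H^2)$ triples have $m=0$. Indeed, at most $2H^2$ triples have $gh=0$. For
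each of the $O(H^2)$ pairs with $gh\neq0$, the quantity $m$ is a polynomial in $n$
with leading term $ck(k-1)gh\,n^{k-2}$, so it has at most $k-2$ zeros. Hence the
triples with $m=0$ contribute $O(QH^2)=O(H^3)$.
\end{proof}

\subsection{Large values of Weyl sums}
Given an integer $N\ge2$, partition $\T_2$ into the $N^{k+1}$ rectangles
$$
\left[\frac iN,\frac{i+1}N\right)\times\left[\frac j{N^k},\frac{j+1}{N^k}\right),
\qquad 0\le i<N,\quad 0\le j<N^k.
$$
We call such a rectangle \emph{$\delta$-bad} if it contains a point $\vu$ such
that
\begin{equation}\label{eq:bad}
|S_\omega(\vu;M)|\ge M^{1-\delta}\quad\text{for some integer } M\in(N/2,N].
\end{equation}

\begin{lemma}\label{lem:count}
For fixed $0<\delta<1/(K+1)$, the number $R$ of $\delta$-bad rectangles satisfies
$R\le N^{(K+5)\delta+o(1)}$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(K+1)\delta+2\eps<1$, and put
$$
Q=N^{K\delta+\eps},\qquad H=\lfloor N^{1-\delta-\eps}\rfloor,\qquad C=|c|+1.
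$$
We may assume that $N$ is large, so that $CQ\le H$. Let $\cR$ be a $\delta$-bad
rectangle, and let $\vu=(x,y)\in\cR$ and $M$ be as in~\eqref{eq:bad}.

\smallskip
\emph{Step 1: $\cR$ lies over the major arcs.}
By Dirichlet's theorem, there are coprime $a$ and $q$ with $1\le q\le N^k/Q$ and
$|qcy-a|\le QN^{-k}$. If $q>Q$, then Lemma~\ref{lem:Weyl} with $\gamma_k=cy$ gives
$$
|S_\omega(\vu;M)|\le N^{1+o(1)}Q^{-1/K}=N^{1-\delta-\eps/K+o(1)},
$$
contrary to~\eqref{eq:bad}. So $q\le Q$. It follows that $\|qcy'\|\le CQN^{-k}$
whenever $|y'-y|\le N^{-k}$, and therefore
$$
\cR\subseteq[0,1)\times\fM,\qquad\text{where } \fM=\fM(CQ,\,CQN^{-k}).
$$

\smallskip
\emph{Step 2: a function that is large on all of $\cR$.}
Cut $\{1,\ldots,N\}$ into $L=\lceil N/H\rceil\le 2N/H$ blocks $\cI$, each of at
most $H$ consecutive integers, and put
$$
W=\sum_{\cI}|S_\cI|.
$$
The set $\{1,\ldots,M\}$ consists of whole blocks and at most $H$ further
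integers, so $|S_\omega(\vu;M)|\le W(\vu)+H$.

Now let $\vv=\vu+(\xi,\zeta)\in\cR$. The function $\xi t+\zeta\omega(t)$ has
derivative $O(1/N)$ on $[1,N]$, so it is constant to within $O(H/N)$ on each
block. Thus $|S_\cI(\vv)|=|S_\cI(\vu)|+O(H^2/N)$. Summing over the blocks gives
$W(\vv)=W(\vu)+O(H)$. Since $H\le N^{1-\delta-\eps}$, we conclude that
$$
W(\vv)\ge M^{1-\delta}-O(H)\gg N^{1-\delta}\qquad\text{for all }\vv\in\cR.
$$

\smallskip
\emph{Step 3: counting.}
The rectangles are disjoint and each has area $N^{-k-1}$. By Steps~1 and~2,
H\"older's inequality and Lemma~\ref{lem:fourth},
\begin{align*}
R\,N^{-k-1}N^{4-4\delta}
&\ll\int_\fM\int_0^1W^4\,dx\,dy
\le L^3\sum_\cI\int_\fM\int_0^1|S_\cI|^4\,dx\,dy\\
&\le L^4H^3QN^{-k+o(1)}\le H^{-1}QN^{4-k+o(1)}.
\end{align*}
Hence $R\le H^{-1}QN^{1+4\delta+o(1)}\le N^{(K+5)\delta+2\eps+o(1)}$. As $\eps$
can be taken arbitrarily small, the lemma follows.
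\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f$ be $\rho$-H\"older, and fix $0<\delta<\rho/(K+5)$. Each rectangle has
diameter $O(1/N)$, so $f$ maps it into an interval of length $O(N^{-\rho})$. By
Lemma~\ref{lem:count}, the images of the $\delta$-bad rectangles lie in a finite
union of intervals $\cB_N$ of measure at most
$$
N^{(K+5)\delta-\rho+o(1)}.
$$
These measures have a finite sum over $N=2,4,8,\ldots$. By the Borel--Cantelli
lemma, almost every $z\in\R$ belongs to only finitely many of the sets
$\cB_{2^i}$.

For such a $z$ and all large $i$, no point of $f^{-1}(z)$ satisfies~\eqref{eq:bad}
with $N=2^i$. In other words,
$$
\sup_{\vu\in f^{-1}(z)}|S_\omega(\vu;M)|\le M^{1-\delta}
$$
for all sufficiently large $M$. Thus $\Omega_{k,\rho}\le1-\delta$, and it remains
to let $\delta$ tend to $\rho/(K+5)$. \qed

\subsection{Proof of Corollary~\ref{cor:CS}}
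For $k\ge11$ we have $\lfloor\sqrt{2k+2}\rfloor\ge4$, and so $2s_0(k)\ge K+6$.
For smaller $k$ the values are as follows.
$$
\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\ \hline
K+4&6&8&12&20&34&46&60&76&94\\
2s_0(k)&6&10&16&24&36&48&62&80&98
\end{array}
$$
Hence $K+5\le2s_0(k)+1\le2s_0(k)+2-\rho$, with equality throughout only for $k=2$
and $\rho=1$. Now apply Theorem~\ref{thm:main}. \qed

\section{Comments}

The proof of Theorem~\ref{thm:main} works for any $K\ge2$ for which
Lemma~\ref{lem:Weyl} holds. Since $2^{k-1}+4\le2s_0(k)$ for $k\le6$, Weyl's
classical inequality alone gives~\eqref{eq:CS} in these degrees, and the proof is
then entirely elementary. For $k\ge7$ we depend on the Vinogradov mean value
theorem, as does~\cite{ChSh}, but only through Lemma~\ref{lem:Weyl}.

Lemma~\ref{lem:count} also applies to other families of curves. For example, the
centres of the circles of a fixed radius that meet a given rectangle modulo
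$\Z^2$ form a subset of $\T_2$ of measure $O(1/N)$. So the same argument gives the
exponent $1-1/(K+5)$ on almost all of these circles, which
contains~\cite[Theorem~1.3]{ChSh}. We do not treat the separate
bound~\cite[Theorem~1.2]{ChSh} for the special function $f(x,y)=y$.

Finally, Lemma~\ref{lem:count} shows that for $0<\delta<1/(K+1)$, the points $\vu$
with $|S_\omega(\vu;N)|\ge N^{1-\delta}$ for infinitely many $N$ form a set of
Hausdorff dimension at most $(K+5)\delta$. For $\omega(T)=T^2$ this bound is
$7\delta$, while the exact value for $\delta<1/6$ is $6\delta$,
see~\cite[Theorem~2.1]{BCS}.

\begin{thebibliography}{99}

\bibitem{BCS} R.~C.~Baker, C.~Chen and I.~E.~Shparlinski, `Large Weyl sums and
Hausdorff dimension', arXiv:2108.10439.

\bibitem{Bourg} J.~Bourgain, `On the Vinogradov mean value', \emph{Proc. Steklov
Inst. Math.}, \textbf{296} (2017), 30--40.

\bibitem{BDG} J.~Bourgain, C.~Demeter and L.~Guth, `Proof of the main conjecture
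in Vinogradov's mean value theorem for degrees higher than three', \emph{Ann. of
Math.}, \textbf{184} (2016), 633--682.

\bibitem{BPPSV} J.~Brandes, S.~T.~Parsell, C.~Poulias, G.~Shakan and
R.~C.~Vaughan, `On generating functions in additive number theory, II: Lower-order
terms and applications to PDEs', \emph{Math. Ann.}, \textbf{379} (2021), 347--376.

\bibitem{BrSh} J.~Brandes and I.~E.~Shparlinski, `Two-dimensional Weyl sums failing
square-root cancellation along lines', \emph{Ark. Mat.}, \textbf{61} (2023),
267--276.

\bibitem{Brud} J.~Br\"udern, `A problem in additive number theory', \emph{Math.
Proc. Cambridge Philos. Soc.}, \textbf{103} (1988), 27--33.

\bibitem{ChSh-N} C.~Chen and I.~E.~Shparlinski, `New bounds of Weyl sums',
\emph{Int. Math. Res. Not.} (2021); arXiv:1903.07330.

\bibitem{ChSh} C.~Chen and I.~E.~Shparlinski, `Hybrid bounds on two-parametric
families of Weyl sums along smooth curves', \emph{Michigan Math. J.}, \textbf{73}
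(2023), 123--139. Theorem numbers refer to arXiv:2003.02419.

\bibitem{CMYZ} X.~Chen, C.~Miao, J.~Yuan and T.~Zhao, `Improved $L^p$ maximal
estimates for higher-degree Weyl sums', \emph{Preprint}, 2026, arXiv:2610.23379.

\bibitem{ErdSha} M.~B.~Erdo\u{g}an and G.~Shakan, `Fractal solutions of dispersive
partial differential equations on the torus', \emph{Selecta Math.}, \textbf{25}
(2019), Art.~11.

\bibitem{Vau} R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed.,
Cambridge Univ. Press, 1997.

\bibitem{Wool-P} T.~D.~Wooley, `Perturbations of Weyl sums', \emph{Int. Math. Res.
Not.} (2016), 2632--2646.

\bibitem{Wool-N} T.~D.~Wooley, `Nested efficient congruencing and relatives of
Vinogradov's mean value theorem', \emph{Proc. London Math. Soc.}, \textbf{118}
(2019), 942--1016.

\end{thebibliography}

\end{document}
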